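\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Moscovici's Ansatz for the conformal Dirac spectral triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{Lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cinf}{{C^\infty(\M)}}
\newcommand{\ncint}{{\int\!\!\!\!\!\!-}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sech}{sech}

\begin{document}
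\maketitle

\begin{abstract}
It is determined when the residue cochain proposed by Moscovici as a local index formula for twisted spectral triples represents the Connes--Chern character of the conformal Dirac spectral triple, a question raised by Ponge and Wang. The twist is removed from the residues by a sequence of twisted gauge transformations, after which the cochain is expressed by differential forms. For a group that preserves some metric of the conformal class, the formula is shown to be correct, for every metric of the class, in dimension at most five. In higher dimension it is correct if and only if no four of the conformal factors have independent differentials at a point, and otherwise it is not a cocycle. In dimension six it then takes non-integer values on projections.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\parskip = 1ex

\section{Introduction}

The index of a Dirac operator on a closed manifold is the integral of a differential form. In noncommutative geometry this fact becomes the local index formula of Connes and Moscovici \cite{CM95}. The Connes--Chern character of a spectral triple $(\A,\HH,D)$ is represented by a cocycle whose components are sums of residues, built from iterated commutators of $D$ with elements of $\A$.

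A group $G$ of conformal transformations of a spin manifold $\M$ does not fit in this framework. If $g$ multiplies the metric by $e^{-2h_g}$, the commutator of the Dirac operator with the corresponding unitary $U_g$ is in general unbounded. What is bounded is the twisted commutator
\begin{equation}
[D,a]_\rho:=Da-\rho(a)D,\qquad \rho(fU_g):=fU_g\,e^{h_g}.
\end{equation}
This \emph{conformal Dirac spectral triple} over $\cinf\rtimes G$ is the motivating example of a twisted spectral triple \cite{CM08,Mos}. Twisted spectral triples still have a Connes--Chern character. Moscovici \cite{Mos} proposed to represent it by the residue cocycle of \cite{CM95}, with the commutators replaced by suitable twisted ones. The following is known about this \emph{Ansatz}.
\begin{itemize}
\item It holds for a class of twists by scaling automorphisms, modelled on constant conformal factors \cite{Mos}.
\item It does not hold for all twisted spectral triples. Goffeng, Mesland and Rennie \cite{GMR} gave examples with non-zero index pairing where it vanishes identically. Their twist is not the conformal one.
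\item When $G$ preserves some metric of the conformal class, Ponge and Wang \cite{PW1,PW2} computed the character in even dimension by passing to that metric, for which there is no twist.
\end{itemize}
However, none of these results covers the example for which the Ansatz was devised. Ponge and Wang point out that it is not known whether the Ansatz holds for the conformal Dirac spectral triple \cite[\S1]{PW1}, and the introduction of \cite{GMR} records their question as unanswered. It has three parts.
\begin{itemize}
\item Is the Ansatz a cocycle when the conformal factors are not constant?
\item If it is, does it represent the Connes--Chern character?
\item If it is not, does it nevertheless compute the index?
\end{itemize}

In this paper we show that the answer depends on the dimension $n$ of $\M$. Assume that $G$ preserves a metric of the conformal class, which is automatic unless $\M$ is conformal to a round sphere. Then the Ansatz is a cocycle if and only if
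\begin{equation}\label{crit}
n\le5\qquad\text{or}\qquad dh_{g_1}\wedge dh_{g_2}\wedge dh_{g_3}\wedge dh_{g_4}=0\quad\forall g_1,\dots,g_4\in G,
\end{equation}
and in that case it represents the Connes--Chern character (Proposition~\ref{prop:main}). The necessity of \eqref{crit} holds for any $G$, including the M\"obius group of the sphere. When $n=6$ and \eqref{crit} fails, the Ansatz takes non-integer values on projections (Proposition~\ref{prop:index}).

Our tool is the gauge transformation of twisted spectral triples found by Landi and Martinetti \cite{LM}. It acts on the Dirac operator by a twisted conjugation $D\mapsto\rho(v)Dv^{-1}$, which need not preserve self-adjointness. In \S\ref{sec:untwist} we transform each factor $D$ of the Ansatz by a different element $v$. The twist disappears, and what remains is a product of Dirac operators coupled to flat, non-unitary connections (Lemma~\ref{lem:gauge}). The relevant residues can then be computed in closed form. The cocycle condition is studied in \S\ref{sec:cocycle} and the index pairing in \S\ref{sec:index}. Definitions are recalled in \S\ref{sec:recall}, and some classical averages in the Appendix.

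The locality argument in \S\ref{sub:local} is the invariant theory method of Gilkey and Atiyah--Bott--Patodi \cite{Gil,ABP}. Comparing cocycles along the group $\rho^t$, as in Lemma~\ref{lem:class}, goes back to the treatment of the circle in \cite{CM08}. We do not prove that \eqref{crit} is sufficient for groups of the sphere that preserve no metric, and we exhibit a wrong value of the index only in dimension six.

\section{Conformal twisted spectral triples}\label{sec:recall}

This section fixes notation and recalls known facts.

Let $\M$ be a closed connected Riemannian spin manifold of dimension $n$, with Dirac operator $D$ on $\HH=L^2(\M,S)$. Clifford multiplication is normalized by $c(df)=[D,f]$. We denote by $\gamma$ the grading if $n$ is even, and set $\gamma=1$ if $n$ is odd. Let $G$ act by conformal diffeomorphisms, with a lift of the action to the spin structure. It then acts on $\HH$ by unitaries $U_g$ such that
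\begin{equation}\label{cov}
U_gfU_g^{-1}=f\circ g^{-1},\qquad U_g^{-1}DU_g=e^{h_g/2}De^{h_g/2}.
\end{equation}
The algebraic crossed product $\A=\cinf\rtimes G$ carries the automorphisms $\rho^t(fU_g)=fU_ge^{th_g}$, $t\in\R$, and $(\A,\HH,D;\rho)$ is a twisted spectral triple. Its Connes--Chern character is that of the Fredholm module defined by the phase of $D$ \cite{CM08,Mos}.

We call $G$ \emph{inessential} if it preserves a metric of the conformal class. By the Ferrand--Obata theorem \cite{Fer} this is so unless $\M$ is conformal to a round sphere. If $D_0$ is the Dirac operator of an invariant metric, then $D=e^{h/2}D_0e^{h/2}$ for some function $h$, and
\begin{equation}\label{inner}
h_g=h\circ g-h,\qquad\rho^t(a)=e^{th}ae^{-th}.
\end{equation}
The phases of $D$ and $D_0$ differ by an operator of order $-1$. So the character is that of the ordinary spectral triple $(\A,\HH,D_0)$, and is represented by its residue cocycle \cite{CM95,PW1,PW2}.

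Write $\ncint Q=\Res_{z=0}\Tr(Q|D|^{-2z})$ and
\begin{equation}\label{higher}
[D,a]_\rho^{(k)}:=\sum\nolimits_{j=0}^k(-1)^j\binom kj D^{2(k-j)}\,[D,\rho^{2j}(a)]_\rho\,D^{2j}.
\end{equation}

\begin{dfn}[{\cite[\S2.2]{Mos}}]
The Ansatz is the cochain $\tau=(\tau^q)$, $q\equiv n \bmod 2$, given for $q\geq1$ by\footnote{We drop an overall factor $\sqrt{2i}$ in odd dimension. In \cite{Mos} the operator $D$ is invertible. Here $|D|^{-1}$ is set to zero on $\ker D$, a choice that affects no residue.}
\begin{equation}\label{ansatz}
\tau^q(a_0,\dots,a_q)=\sum_{k\in\N^q}c_{q,k}\ncint\gamma\, a_0\,[D,\rho^{-\ell_1}(a_1)]_\rho^{(k_1)}\cdots[D,\rho^{-\ell_q}(a_q)]_\rho^{(k_q)}\,|D|^{-\ell_q},
\end{equation}
where $\ell_i=2(k_1+\dots+k_i)+i$ and
\[
c_{q,k}=\frac{(-1)^{|k|}\,\Gamma(|k|+q/2)}{k_1!\cdots k_q!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+q)}.
\]
For $n$ even, $\tau^0(a)$ is the constant term of $\Tr(\gamma ae^{-tD^2})$ as $t\to0$.
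\end{dfn}
\noindent For $\rho$ the identity this is the residue cocycle of \cite{CM95}. Being a cocycle means $b\tau^q+B\tau^{q+2}=0$, with $b$ the Hochschild coboundary and
\[
B\phi(a_0,\dots,a_q)=\sum\nolimits_{j=0}^q(-1)^{qj}\phi(1,a_j,\dots,a_q,a_0,\dots,a_{j-1}).
\]

It suffices to evaluate $\tau^q$ on monomials, which can always be written
\begin{equation}\label{mono}
a_i=U_{g_{i-1}}f_i\,U_{g_i}^{-1},\quad 0\le i\le q,\qquad g_q=1,\quad g_{-1}=:g.
\end{equation}
Then $a_0\cdots a_q=U_gf_0\cdots f_q$. We put
\[
\theta_s:=dh_{g_s}\quad(0\le s\le q),\qquad\varphi_i:=\theta_{i-1}-\theta_i\quad(1\le i\le q).
\]
For $g=1$ the residues in \eqref{ansatz} are Wodzicki residues and make sense for any $G$. Whenever $g\ne1$ is allowed, $G$ is assumed inessential. The zeta functions then have simple poles \cite{Dave,Per}.

\section{Untwisting by gauge transformations}\label{sec:untwist}

We remove the twist from the residues in \S\ref{sub:gauge}, reduce them to flat space in \S\ref{sub:local}, and compute them in \S\ref{sub:flat}. The outcome is Proposition~\ref{prop:universal}.

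\subsection{Removing the twist}\label{sub:gauge}

For $\nu=(\nu_0,\dots,\nu_{q-1})\in\N^q$ set
\begin{equation}
\mu_i=\nu_0+\dots+\nu_{i-1},\qquad m_i=2\mu_i+i,\qquad t_i=m_i-\tfrac12,\qquad m=m_q,
\end{equation}
with $m_0=0$, and define
\begin{equation}\label{Rnu}
R(\nu):=\ncint\gamma\, a_0\,D^{2\nu_0}[D,\rho^{-m_1}(a_1)]_\rho\, D^{2\nu_1}\cdots D^{2\nu_{q-1}}[D,\rho^{-m_q}(a_q)]_\rho\,|D|^{-m}.
\end{equation}
Inserting \eqref{higher} in \eqref{ansatz} gives
\begin{equation}\label{series}
\tau^q=\sum_kc_{q,k}\sum_{j\le k}(-1)^{|j|}\prod_i\binom{k_i}{j_i}\;R(\nu)\Big|_{\mu_i=k_1+\dots+k_i-j_i}.
\end{equation}

We use the gauge transformations of \cite[\S4]{LM} without the real structure, and for invertible rather than unitary elements $v\in\A$:
\[
D^v:=\rho(v)Dv^{-1}=D+\rho(v)[D,v^{-1}]_\rho.
\]
For $v=\rho^{-r}(U_{g_s})^{-1}$, equation \eqref{cov} shows that $D^v$ is the operator
\begin{equation}
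D_r^{(s)}:=e^{(r-\frac12)h_{g_s}}\,D\,e^{-(r-\frac12)h_{g_s}}=D-(r-\tfrac12)\,c(\theta_s).
\end{equation}

\begin{Lemma}\label{lem:gauge}
For the monomials \eqref{mono} one has $R(\nu)=\ncint\gamma\,U_gf_0\,Y_1\cdots Y_m|D|^{-m}$, where
\begin{equation}\label{Y}
Y_r=D_r^{(s)}\quad\text{for }m_s<r<m_{s+1},\qquad Y_{m_i}=c(df_i-t_if_i\varphi_i).
\end{equation}
\end{Lemma}
\begin{proof}
Between $a_0$ and $|D|^{-m}$ in \eqref{Rnu} there are $m$ factors, each being $D$ or a twisted commutator. Put $u_r=\rho^{-r}(U_{g_s})$ for $m_s\le r<m_{s+1}$, and $u_m=1$. Multiply the $r$-th factor by $u_{r-1}^{-1}$ on the left and by $u_r$ on the right. A factor $D$ becomes $D_r^{(s)}$. For $r=m_i$, the twisted commutator $D\rho^{-r}(a_i)-\rho^{1-r}(a_i)D$ becomes
\[
D_r^{(i-1)}f_i-f_iD_r^{(i)}=c(df_i-t_if_i\varphi_i).
\]
The product telescopes, and $a_0u_0=U_gf_0$.
\end{proof}

\subsection{Curvature and fixed points}\label{sub:local}

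On the crossed product of differential forms $\Omega(\M)\rtimes G$ there are two anticommuting differentials: the exterior derivative $d$, and $\delta(U_g\omega):=U_g\,dh_g\wedge\omega$. They are related by
\begin{equation}\label{flow}
\rho^{-t}\,d\,\rho^t=d+t\delta.
\end{equation}
Put $w:=d\delta$. Applied to the monomial $a_i$, the operators $d,\delta,w$ replace $f_i$ by $df_i$, $f_i\varphi_i$ and $df_i\wedge\varphi_i$ respectively.

Let $Z$ be a component of the fixed set $\M^g$, with normal bundle $\mathcal N$. Let $\alpha_g$ be the equivariant $\hat A$-form on $Z$, a closed invariant polynomial in the curvatures of $TZ$ and $\mathcal N$. For an invariant metric in even dimension, the local equivariant index theorem \cite{BGV,PW2} gives an expansion in integer powers of $t$,
\begin{equation}\label{leit}
\Tr(\gamma U_gfe^{-tD^2})=\sum\nolimits_Z\int_Zf\alpha_g+O(t).
\end{equation}
The universal constants which normalize the homogeneous parts of $\alpha_g$ play no role below, and we absorb in them the signs due to orientation conventions. The form $\alpha_g$ is the same for all $g$-invariant metrics of the conformal class, because the Pontryagin forms \cite{CS} and the normal connection are conformal invariants. In particular $\alpha_1$ is invariant under any $G$. Since $h_g$ vanishes on $\M^g$, the functional
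\[
\T(U_g\omega):=\sum\nolimits_Z\int_Z\alpha_g\wedge\omega
\]
is a $\rho^t$-invariant graded trace which vanishes on the images of $d$ and $\delta$. For essential $G$ we keep only the term $g=1$.

\begin{dfn}
A word $W=W_1\cdots W_q$ in the letters $d,\delta,w$ is identified with the cochain
\[
W(a_0,\dots,a_q)=\T\big(a_0\,W_1(a_1)\cdots W_q(a_q)\big).
\]
Its \emph{length} is $q$. Its \emph{weight} is $q$ plus the number of letters $w$. Its \emph{order} is the number of letters $\delta$ or $w$.
\end{dfn}

\begin{prop}\label{prop:local}
The cochain $\tau^0$ is the empty word. For $q\ge1$,
\[
R(\nu)=\sum\nolimits_Wr_W(\nu)\,W(a_0,\dots,a_q),
\]
the sum being over words of length $q$ and weight $N\equiv q\bmod2$. The numbers $r_W(\nu)$ depend only on $W$ and $\nu$. They are the coefficients of the residue density of $\gamma f_0Y_1\cdots Y_m|D|^{-m}$ on flat $\R^N$, with arbitrary functions in place of $h_{g_0},\dots,h_{g_{q-1}}$.
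\end{prop}
\begin{proof}
Average the conformal factor $h$ of \eqref{inner} over the closure of the group generated by $g$. This allows us to write $D=e^{h/2}D_0e^{h/2}$ with $D_0$ invariant under $g$ and $h=0$ on $\M^g$. For $g=1$ take $D_0=D$. By the Mellin transform, $\Gamma(m/2)R(\nu)$ is the coefficient of $t^{-m/2}$ in
\[
\Tr(\gamma U_gf_0Y_1\cdots Y_me^{-tD^2}).
\]
The case $m=0$ of this coefficient is $\tau^0$.

By stationary phase \cite{Gil,Dave,Per}, the coefficient is a sum of integrals of local densities over the components $Z$. In tubular coordinates centred at $x\in Z$, the density is a universal polynomial in the covariant derivatives of $f_i$, $h_{g_s}$, $h$ and of the curvature of the metric of $D_0$. Its coefficients depend only on the action of $g$ on spinors at $x$. The function $f_0$ is differentiated only in normal directions. By scale invariance each term contains $\dim Z$ derivatives, the curvature counting as two.

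A reflection of $T_xZ$ commutes with $g$ and reverses the orientation of $\M$. This changes the sign of $\gamma$ if $n$ is even, and the sign of each of the $m$ factors $Y_r$ if $n$ is odd. In both cases the density changes sign. By Weyl's theorem on orthogonal invariants, each term therefore contains an alternation over $\dim Z$ tangential indices, as in \cite{ABP}.

A symmetrized derivative of a function carries at most one alternated index. By the Bianchi identities, the curvature and its first derivative carry at most two, and its higher symmetrized derivatives at most three. Comparing with the number of derivatives, only tangential differentials of functions and the curvature $2$-form can occur. Along $Z$ the latter is the sum of the curvatures of $TZ$ and $\mathcal N$. Moreover $dh|_Z=0$ and $\theta_q=0$, and the density vanishes if $f_i=1$ and $\varphi_i=0$ for some $i\geq1$. So the density is
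\[
\sum\nolimits_W\chi_W\wedge f_0\,W_1(a_1)\cdots W_q(a_q),
\]
where the $U$'s are omitted and $\chi_W$ is a universal invariant polynomial in the two curvatures, of degree $\dim Z-N$ as a form. As $\dim Z\equiv n\equiv q$, only weights $N\equiv q$ occur. For $q=0$ the result does not involve $h$, so it is given by \eqref{leit}.

To identify $\chi_W$, take $h=0$ and $\M=\M_1\times\M_2$, with $\M_1$ a flat torus of dimension $N$ and $g$ acting on $\M_2$. Let $f_0=f'\otimes f''$, and let all the other functions live on $\M_1$. With $D=D_1\otimes\gamma_2+1\otimes D_2$, expand
\[
Y_1\cdots Y_m=\sum\nolimits_kQ_k\otimes\gamma_2^{m-k}D_2^k.
\]
Here $Q_k$ is a sum of products of $m-k$ factors \eqref{Y} on $\M_1$, with functions $f_i$ inserted. Odd $k$ do not contribute to the trace. For even $k$ the contribution is
\[
\Tr(\gamma_1f'Q_ke^{-tD_1^2})\;\Tr(\gamma_2U_gf''D_2^ke^{-tD_2^2}).
\]
The first factor is $O(t^{-(m-k)/2})$, since the reflection argument kills all terms with fewer than $N$ derivatives. The second is $O(1)$, by differentiating \eqref{leit}. So only $k=0$ contributes to $t^{-m/2}$, and on these products $\chi_W=r_W(\nu)\,\alpha_g$ in the relevant degree.

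Near a point of the fixed set of $\M_2$ one can prescribe the metric of that set, and any normal connection commuting with $g$. These examples separate invariant polynomials: products of complex projective spaces detect the Pontryagin monomials, and the normal curvature is arbitrary on a further flat factor. Hence the equality holds in general.
\end{proof}

\subsection{The flat case}\label{sub:flat}

We now work on $\R^N$ and omit wedge signs. The part of degree $N$ of a form is denoted by $[\,\cdot\,]_N$.

\begin{Lemma}\label{lem:flat}
Let $V_1,\dots,V_m$ be constant covectors, with $m\equiv N\bmod2$. The residue density of $\gamma(D+c(V_1))\cdots(D+c(V_m))|D|^{-m}$ is
\[
C\,\Big[\Big(\sum\nolimits_rV_r\Big)\,(1-V_1)(1+V_2)\cdots(1+(-1)^mV_m)\Big]_N,
\]
where $C\ne0$ depends only on $N$.
\end{Lemma}
\begin{proof}
Let $F$ be the symbol of $D$ at a unit covector $\xi$, so that $F^2=1$. Write $c(V_r)=v_rF+V_r^\perp$, where $v_r$ is a fixed multiple of $\langle V_r,\xi\rangle$ and $V_r^\perp$ anticommutes with $F$. The symbol of the operator, without $\gamma$, is
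\[
\prod\nolimits_r\big(1+v_r+(-1)^rFV_r^\perp\big)\;F^m,
\]
and we need its part of degree $N$ in the $V_r$. On Clifford elements of the parity of $N$, the functional $\mathrm{tr}(\gamma\,\cdot\,)$ sees only the top degree. A term with $k$ factors $V^\perp$ is a multiple of $F^{k+N}V^\perp_{r_1}\cdots V^\perp_{r_k}$. It has a top degree part only if $k\ge N-1$ and $k+N$ is odd, that is $k=N-1$. Its trace is then a fixed non-zero multiple of
\[
(-1)^{r_1+\dots+r_{N-1}}\,v_r\det(\xi,V_{r_1},\dots,V_{r_{N-1}}).
\]
Averaging over the sphere replaces $v_r\xi$ by a non-zero multiple of $V_r$.
\end{proof}

\begin{prop}\label{prop:flat}
Each $r_W$ is a polynomial in $\nu$. Let $f_i=e^{\langle p_i,x\rangle}$, let the $\theta_s$ be constant, and put $X_i=p_i-t_i\varphi_i$. The residue density of $\gamma f_0Y_1\cdots Y_m|D|^{-m}$ is $f_0\cdots f_q$ times
\begin{align}
&C_N\,X_1\cdots X_q&&\text{for }q=N,\label{top}\\
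&\frac{2C_N}N\sum_{i<j}\mu_i\,(\mu_j-\mu_i+j-i)\,(\mu_j+\tfrac q2)\;\varphi_i\varphi_j\,X_1\cdots X_q&&\text{for }q=N-2,\label{next}
\end{align}
with a constant $C_N\ne0$.
\end{prop}
\begin{proof}
Move the $f_i$ to the left. For $m_s<r<m_{s+1}$ the factor $Y_r$ becomes $D+c(V_r)$, with
\[
V_r=P_s-(r-\tfrac12)\theta_s,\qquad P_s=p_{s+1}+\dots+p_q,
\]
while $Y_{m_i}$ becomes $c(X_i)$. So we need the part of the expression in Lemma~\ref{lem:flat} which is linear in each $V_{m_i}:=X_i$.

Pair the indices $r$ between $m_s$ and $m_{s+1}$. Each pair contributes $1-(-1)^s\theta_s+P_s\theta_s$ to the product, so the whole block contributes
\begin{equation}\label{block}
1+\nu_s\big(P_s\theta_s-(-1)^s\theta_s\big).
\end{equation}
The sum $E$ of the $V_r$ with $r\ne m_1,\dots,m_q$ is also polynomial in $\nu$. This proves the first claim.

Let $\epsilon_q=(-1)^{q(q+1)/2}$. If the first factor $\sum V_r$ supplies $X_l$, the $X$'s and their signs combine to $-\epsilon_qX_1\cdots X_q$. For $q=N$ this gives \eqref{top}, with $C_N=-N\epsilon_NC$.

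For $q=N-2$ we have $\epsilon_q=-\epsilon_N$, and two more covectors are needed. If $X_l$ is supplied by the first factor, they come from \eqref{block}. They form either $\nu_sP_s\theta_s$, or $\pm\nu_s\nu_{s'}\theta_s\theta_{s'}$ with $s<s'$, the sign being negative exactly when $s<l\le s'$. Otherwise the first factor supplies $E$ and one block supplies $-\nu_s\theta_s$. The density is thus $-\frac{C_N}N\,\Xi\,X_1\cdots X_q$, with
\[
\Xi=q\sum_s\nu_sP_s\theta_s+\sum_{s<s'}(q-2s'+2s)\,\nu_s\nu_{s'}\theta_s\theta_{s'}+E\sum_s\nu_s\theta_s.
\]
In $\Xi$ we may replace $p_i$ by $t_i\varphi_i$. Put $M_i=\mu_1+\dots+\mu_i$. One has $\theta_s=\sum_{i>s}\varphi_i$ and $\sum_{s<i}s\nu_s=i\mu_i-M_i$, while the coefficient of $\varphi_i$ in $E$ is
\[
2\mu_it_i-\tfrac12m_i^2+\sum\nolimits_{l\le i}t_l=2\mu_i^2-\mu_i+2M_i.
\]
For $i<j$, the coefficients of $\varphi_i\varphi_j$ in the three terms of $\Xi$ are therefore
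\begin{gather*}
q\mu_i(2\mu_i-2\mu_j+i-j),\\
q\mu_i(\mu_j-\mu_i)+2(i-j)\mu_i\mu_j-2(M_i\mu_j-M_j\mu_i),\\
2\mu_i\mu_j(\mu_i-\mu_j)+2(M_i\mu_j-M_j\mu_i).
\end{gather*}
Their sum is $-\mu_i(q+2\mu_j)(\mu_j-\mu_i+j-i)$, which gives \eqref{next}.
\end{proof}

\subsection{Summing the series}

We denote by $\av{\,\cdot\,}_{K,T}$ the average over all $(\nu_0,\dots,\nu_{K-1})\in\N^K$ of sum $T$, continued polynomially in $T$ (see the Appendix). We call the $\nu_s$ \emph{cells}, and put $S_a=\sum_{s<a}(2\nu_s+1)$. Thus $t_l=S_l-\frac12$.

\begin{Lemma}\label{lem:sum}
The series \eqref{series} is finite, and $\tau^q=\frac{\Gamma(q/2)}{q!}\av{R}_{q+1,-q/2}$.
\end{Lemma}
\begin{proof}
The inner sum in \eqref{series} is a finite difference of order $|k|$ of the polynomial $R$, so it vanishes for large $|k|$. To prove the formula for all polynomials it suffices to take $R=\prod_sy_s^{\nu_s}$, as a formal series in the $y_s-1$, with $y_q=1$. The inner sum is then $\prod_i(y_{i-1}-y_i)^{k_i}$. Since
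\[
c_{q,k}=\Gamma(|k|+\tfrac q2)\int_{0<x_1<\dots<x_q<1}\prod_i\frac{(-x_i)^{k_i}}{k_i!}\,dx,
\]
the series equals $\Gamma(\frac q2)\int\big(1+\sum_ix_i(y_{i-1}-y_i)\big)^{-q/2}dx$. One concludes by \eqref{dirichlet}.
\end{proof}

\begin{prop}\label{prop:universal}
One has $\tau=\sum_{N}\tau_N$, summed over $N\le n$ with $N\equiv n\bmod2$, where $\tau_N$ is a universal combination of words of weight $N$ and lengths $N,N-2,\dots$. Put $\kappa_N=\frac N{2(N+1)}$. For $N\ge1$ there is a constant $A_N\ne0$ such that the two longest components are
\begin{align}
\tau_N^N&=A_N\av{(d-t_1\delta)\cdots(d-t_N\delta)}_{N+1,-N/2},\label{tauN}\\
\tau_N^{N-2}&=-A_N\kappa_N\sum_{1\le i<j\le N-2}(-1)^{i+j}\sum_{0\le s_1<i\le s_2<j\le s_3\le N-2}\av{L_1\cdots L_{N-2}}'.\label{tauN2}
\end{align}
Here $\av{\,\cdot\,}'=\av{\,\cdot\,}_{N+2,-(N+2)/2}$ and $L_i=L_j=w$. For the other indices,
\[
L_l=d-t_l'\delta,\qquad t_l'=S_{l+k}-\tfrac12(-1)^k,\qquad k=\#\{a:s_a<l\}.
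\]
\end{prop}
\begin{proof}
Equation \eqref{tauN} follows from \eqref{top} and Lemma~\ref{lem:sum}, with $A_N=C_N\Gamma(N/2)/N!$.

Let $q=N-2$ and $T=-q/2$. In \eqref{next}, the form $\varphi_i\varphi_jX_1\cdots X_q$ is $(-1)^{i+j}$ times the word with $w$ in positions $i,j$. Since $\mu_j+\frac q2=-(\nu_j+\dots+\nu_q)$, its coefficient is
\[
-\frac{2C_N}{N}\sum\nolimits_{s_1<i\le s_2<j\le s_3}\nu_{s_1}(\nu_{s_2}+1)\nu_{s_3}.
\]
A factor $\nu_s$ counts the ways of writing $\nu_s=\nu'+\nu''+1$, and a factor $\nu_s+1$ counts the ways of writing $\nu_s=\nu'+\nu''$. Splitting the three cells in this way gives an average over $q+4$ cells of sum $T-2$, in which $t_l$ becomes $t'_l$. It comes with the factor
\[
\binom{T+q+1}{q+3}\Big/\binom{T+q}q=\frac{T(T-1)(T+q+1)}{(q+1)(q+2)(q+3)}=\frac{qN}{8(N-1)(N+1)}.
\]
Multiplying by $\frac{2C_N}N\frac{\Gamma(q/2)}{q!}$ gives $A_N\kappa_N$.
\end{proof}

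\section{The cocycle condition}\label{sec:cocycle}

The operators $b$ and $B$ act on words, preserving weight and order. We show in \S\ref{sub:three} that the terms of order at most three always satisfy the cocycle condition, and in \S\ref{sub:four} that those of order four do not, as soon as the weight is at least six.

\subsection{The complex of words}

By the Leibniz rule, $b$ acts on words as the derivation with
\begin{equation}\label{bw}
b(d)=b(\delta)=0,\qquad b(w)=\delta d-d\delta,
\end{equation}
taking the sign $(-1)^{i-1}$ in position $i$. To compute $B$, one rotates under $\T$ and then frees $a_0$ by integration by parts.

These rules make the span of formal words a mixed complex. Indeed, it is the normalized complex of the cocyclic module whose $q$-th term is the exterior algebra on $p_0,\dots,p_q,\varphi_0,\dots,\varphi_q$, modulo $\sum p_i$ and $\sum\varphi_i$.

Let $\phi=\sum\lambda(W)W$ be a combination of words of length $N$ with no letter $w$, and let $\bar\lambda(W)$ be the sum of $\lambda$ over the $N$ rotations of $W$. Then $B\phi=\sum\bar\lambda(W)\,\T\big(W_1(a_0)\cdots W_N(a_{N-1})\big)$. Integrating by parts, the coefficient of the word $uwv$ in $B\phi$ is
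\begin{equation}\label{B}
(-1)^{|u|}\big(\bar\lambda(\delta u\,d\,v)-\bar\lambda(d\,u\,\delta v)\big),
\end{equation}
where $|u|$ is the length of $u$.

\begin{Lemma}\label{lem:class}
Let $G$ be inessential. A cocycle of the complex of words which has order $j\ge1$ defines the zero class in the periodic cyclic cohomology of $\A$.
\end{Lemma}
\begin{proof}
For the differential $b$, words form the Koszul resolution of the polynomial ring in $d$ and $\delta$. To see this, filter by the number of pairs in which $\delta$ precedes $d$, counting $w$ as $\delta d$. The leading part of $b$ is $w\mapsto\delta d$. For it the complex is a sum of tensor powers of the acyclic complex $w\to\delta d$, together with the words $d^a\delta^{b}$.

Let $\phi$ be a cocycle of weight $N$ and order $j$, and let $\phi_j$ be the coefficient of $t^j$ in $(d+t\delta)^N$, which is a cocycle by \eqref{B}. The longest component of $\phi$ is a multiple of $\phi_j$ plus some $b\psi$. Subtract this multiple and $(b+B)\psi$. The longest remaining component is $b$-closed and of length less than $N$, hence $b$-exact. By descending induction, $\phi$ is cohomologous to a multiple of $\phi_j$.

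By \eqref{flow}, $(d+t\delta)^N$ is the pull-back of $d^N$ by $\rho^t$. This automorphism is inner by \eqref{inner}, so it acts trivially in cyclic cohomology \cite{Con}. Thus the class of $\sum_jt^j\phi_j$ does not depend on $t$, and $\phi_j$ is a coboundary for $j\geq1$.
\end{proof}

To use \eqref{B} on \eqref{tauN} we need averages of cyclic sums. For a polynomial $F(t_1,\dots,t_N)$, let $\bar F$ be the sum of its $N$ cyclic permutations, and let $\partial=\sum_l\partial/\partial t_l$.

\begin{Lemma}\label{lem:loop}
One has
\begin{equation}\label{loop}
\av{\bar F}_{N+1,-N/2}=\sum_{l=1}^N\av{\big(\sech(\partial/2)F\big)(S_1-S_l,\dots,S_N-S_l)}_{N,-N/2}.
\end{equation}
This vanishes if $F$ is odd. For $F=t_at_b$ with $x=|a-b|$, it equals $\kappa_N\,x(N-x)$ plus a constant depending only on $N$.
\end{Lemma}
\begin{proof}
Merge the cells $\nu_0$ and $\nu_N$ into a single first cell, and denote by $S=(S_1,\dots,S_N)$ the partial sums for the resulting $N$ cells. As $\nu_0$ runs over its possible values, $t_l=S_l+y$ with $y$ running from $\frac12-S_1$ to $-\frac12$ in steps of $2$.

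Choose a polynomial $H$ with $2\sinh(\partial)H=F$. The sum over $y$ telescopes to $H(S+\frac12)-H(S-S_1-\frac12)$. The ratio of the numbers of configurations is $N/(T+N)$, which is $2$ at $T=-N/2$. Hence
\[
\av F_{N+1,-N/2}=2\av{H(S+\tfrac12)-H(S-S_1-\tfrac12)}_{N,-N/2}.
\]
Now $S_N=0$, so a rotation of the cells permutes the $S_l$ cyclically up to a common translation. Summing over rotations gives
\[
2\sum\nolimits_l\av{H(S-S_l+\tfrac12)-H(S-S_l-\tfrac12)}_{N,-N/2}.
\]
This is \eqref{loop}, since $2\sinh(\partial/2)/\sinh\partial=\sech(\partial/2)$.

The claim for odd $F$ follows from \eqref{recip}. For the last claim, polarize $(S_a-S_l)(S_b-S_l)$ and use $\av{(S_a-S_b)^2}=-x(N-x)/(N+1)$, which follows from \eqref{covar}.
\end{proof}

\subsection{Terms of order at most three}\label{sub:three}

\begin{prop}\label{prop:three}
The part of order $j$ of $\tau_N$ is a cocycle of the complex of words if $j\le3$ or $j\ge N-1$.
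\end{prop}
\begin{proof}
A word of weight $N$ and length $N-k$ contains $k$ letters $w$, so its order lies between $k$ and $N-k$. Also $b\tau_N^N=0$. If $j\le1$ or $j\ge N-1$, only $\tau_N^N$ is present. All its words of order $j$ are rotations of each other, and \eqref{B} vanishes. For $j=2,3$, only $\tau_N^N$ and $\tau_N^{N-2}$ are present. Write $A=A_N$ and $\kappa=\kappa_N$.

\emph{Order two.} In \eqref{tauN2}, the word with $w$ in positions $i<j$ and $d$ elsewhere has coefficient
\[
-A\kappa(-1)^{i+j}\,i(j-i)(N-1-j).
\]
Consider the word of length $N-1$ with $w$ in position $x$, $\delta$ in position $y$, and $d$ elsewhere. By \eqref{B} and Lemma~\ref{lem:loop}, its coefficient in $B\tau_N^N$ is $(-1)^{x-1}A\kappa$ times
\[
y(N-y)-|x-y|(N-|x-y|)=\begin{cases}x(N+x-2y)&y>x,\\(N-x)(2y-x)&y<x.\end{cases}
\]
In $b\tau_N^{N-2}$ the letter $\delta$ comes from a $w$ in position $y$ or $y-1$. By \eqref{bw} the coefficient is $-(-1)^{x-1}A\kappa$ times
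\[
\begin{cases}x\big[(y-x)(N-1-y)-(y-1-x)(N-y)\big]&y>x,\\(N-x)\big[(y-1)(x-y)-y(x-1-y)\big]&y<x.\end{cases}
\]
The two coefficients cancel. Finally $B\tau_N^{N-2}$ has three letters $w$ in each word, so it has no part of order two.

\emph{Order three.} The contribution of $B\tau_N^N$ vanishes by Lemma~\ref{lem:loop}, since the polynomials involved are odd. In \eqref{tauN2}, the positions $i,j$ divide the cells into three groups, of sizes $n_1=i$, $n_2=j-i$ and $n_3=N-1-j$. Suppose that the letter $\delta$ falls in the $a$-th group, with $k$ cells of that group to its left. Since $\av{S_l}'=0$, the coefficient of the word is
\begin{equation}\label{ord3}
A\kappa\,(-1)^{i+j}(-1)^{a-1}\big(k-\tfrac{n_a}2\big)\prod\nolimits_{a'\ne a}n_{a'}.
\end{equation}
Let $W_{i_1i_2i_3}$ be the word of length $N-3$ with $w$ in positions $i_1<i_2<i_3$ and $d$ elsewhere, and put
\[
\psi=\tfrac12A\kappa\sum(-1)^{i_1+i_2+i_3}\,i_1(i_2-i_1)(i_3-i_2)(N-2-i_3)\,W_{i_1i_2i_3}.
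\]
The word considered above arises in $b\psi$ by replacing the $a$-th letter $w$ with $\delta d$ or with $d\delta$. Its coefficient is
\[
\tfrac12A\kappa\,(-1)^{i+j+a}\big[k(n_a-1-k)-(k-1)(n_a-k)\big]\prod\nolimits_{a'\neq a}n_{a'},
\]
which equals \eqref{ord3}. So the part of order three of $\tau_N^{N-2}$ is $b\psi$. It is killed by $b$, and $Bb\psi=-bB\psi$ vanishes because the words of $B\psi$ would have order three and four letters $w$.
\end{proof}

\subsection{Terms of order four}\label{sub:four}

For $\av{\,\cdot\,}'$, equation \eqref{covar} reads
\begin{equation}\label{covprime}
\av{S_a}'=0,\qquad\av{S_aS_b}'=-\frac{a(N+2-b)}{N+3}\quad(a\le b).
\end{equation}

\begin{Lemma}\label{lem:four}
Let $N\ge6$ and $u=\delta^3d^{N-5}$. Denote by $[W]$ the coefficient of a word $W$ in $b\tau_N^{N-2}+B\tau_N^N$. Then
\[
(-1)^N[uw]+[wu]=6A_N\kappa_N\,\frac{(N-4)(N-5)}{N+3}\ne0.
\]
\end{Lemma}
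\begin{proof}
By \eqref{B} and the cyclic invariance of $\bar\lambda$, the term $B\tau_N^N$ does not contribute. By \eqref{bw}, the word $uw$ arises only from $W'=\delta\delta w\,d^{N-6}w$, with sign $+$. The word $wu$ arises only from $W''=w\delta\delta w\,d^{N-6}$, with sign $-$. By \eqref{tauN2}, the coefficients of $W'$ and $W''$ are $(-1)^NA_N\kappa_N(N-5)\Sigma'$ and $A_N\kappa_N(N-5)\Sigma''$, where
\begin{align*}
\Sigma'&=\av{(S_2+\tfrac12)(S_3+\tfrac12)+(S_1-\tfrac12)(S_3+\tfrac12)+(S_1-\tfrac12)(S_2-\tfrac12)}'=\frac14-\frac{4N-3}{N+3},\\
\Sigma''&=\av{(S_4-\tfrac12)(S_5-\tfrac12)+(S_3+\tfrac12)(S_5-\tfrac12)+(S_3+\tfrac12)(S_4+\tfrac12)}'=\frac14-\frac{10N-27}{N+3}.
\end{align*}
The result follows from $\Sigma'-\Sigma''=6(N-4)/(N+3)$.
\end{proof}

We can now answer the first two questions of the introduction.

\begin{prop}\label{prop:main}
Let $G$ be inessential. The following are equivalent:
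\begin{enumerate}
\item[(i)] the Ansatz is a cocycle;
\item[(ii)] the Ansatz is a cocycle representing the Connes--Chern character of $(\A,\HH,D;\rho)$;
\item[(iii)] $n\le5$, or $dh_{g_1}\wedge dh_{g_2}\wedge dh_{g_3}\wedge dh_{g_4}=0$ for all $g_1,\dots,g_4\in G$.
\end{enumerate}
For an arbitrary group $G$, if \textup{(iii)} fails then the cocycle identity fails on monomials whose product lies in $\cinf$.
\end{prop}
\begin{proof}
Assume (iii). If $n\le5$, every weight satisfies $N\le5$, and Proposition~\ref{prop:three} covers all orders. In the other case, any product of four forms $\varphi_i$ is zero, so words of order at least four vanish as cochains. Proposition~\ref{prop:three} covers the remaining ones.

In both cases $\tau$ is a cocycle, and by Lemma~\ref{lem:class} it is cohomologous to its part of order zero. This part is the same for all metrics of the conformal class. For an invariant metric $\delta=0$ and $\rho$ is the identity, so it is the residue cocycle of $(\A,\HH,D_0)$. This proves (ii), which implies (i).

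Assume that $n\ge6$ and that four forms $dh_{g}$ are independent at a point $x$. We evaluate $b\tau^{n-2}+B\tau^n$ on monomials \eqref{mono} with $g=1$. Only the weight $N=n$ contributes, since $\tau_{n-2}^{n-2}$ is $b$-closed. By Lemma~\ref{lem:four}, there is a word $W$ of length $n-1$ and order four with $[W]\neq0$.

Let the sequence $g_0,\dots,g_{n-1}$ run through the four given elements and then $1$, changing value only at the positions where $W$ has $\delta$ or $w$. Take $f_i=1$ where $W$ has $\delta$. Choose the other $n-4$ functions $f_i$, $i\geq1$, so that their differentials complete the four non-zero $\varphi_i$ to a basis at $x$. All other words of length $n-1$ and weight $n$ vanish on these monomials, while $W$ does not, for a suitable $f_0$ supported near $x$. So (i) fails.
\end{proof}

\begin{cor}
The Ansatz holds for every closed connected spin manifold of dimension at most five which is not conformal to a round sphere, for every metric and every $G$. In dimension $n\ge6$, with $G$ inessential, it holds for all metrics of the conformal class if and only if $G$ induces at most four distinct diffeomorphisms. It fails for the M\"obius group of the round sphere $S^n$, $n\geq6$.
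\end{cor}
\begin{proof}
The first claim is immediate. If $G$ induces at most four diffeomorphisms, there are at most three non-zero functions $h_g$. If it induces at least five, there is a point $x$ such that $x,g_1x,\dots,g_4x$ are distinct, because non-trivial isometries have nowhere dense fixed sets. One can then prescribe $dh$ at these points so that the forms $d(h\circ g_i-h)$ are independent at $x$. On the sphere, the special conformal transformations fixing $x$ give every value of $dh_g(x)$.
\end{proof}

\section{The index pairing}\label{sec:index}

A cochain which is not a cocycle could still give the right number on every projection. We show that this does not happen in dimension six. The pairing of $\tau$ with a projection $e$ over $\A$ is
\begin{equation}\label{pair}
\langle\tau,e\rangle=\tau^0(e)+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}\,\tau^{2k}(e-\tfrac12,e,\dots,e).
\end{equation}
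For a cocycle it is constant along smooth families of projections. Throughout this section $n=6$ and $A=A_6$. We write $p_i$ for $df_i/f_i$, a formal notation since all expressions are multiplied by the product of the $f_i$.

\subsection{The coefficients in weight six}

\begin{Lemma}\label{lem:six}
The part of order four of $\tau_6^4$ is the integral of $f_0\cdots f_4$ times
\begin{equation}\label{six}
\frac A{28}\big(25p_1p_2+12p_2p_3+25p_3p_4+28p_1p_3+28p_2p_4+41p_1p_4\big)\,\varphi_1\varphi_2\varphi_3\varphi_4.
\end{equation}
The coefficient of $w\delta\delta\delta d$ in $B\tau_6^6$ is $-\frac{41}{28}A$.
\end{Lemma}
\begin{proof}
The word with $w$ in positions $i,j$ and $\delta$ in the other two is $(-1)^{i+j}p_ip_j\varphi_1\varphi_2\varphi_3\varphi_4$. For $(i,j)=(3,4)$, and by symmetry for $(1,2)$, the inner sum in \eqref{tauN2} is $\Sigma'=-\frac{25}{12}$. For $(1,4)$ it is $\Sigma''=-\frac{41}{12}$. For $(2,3)$, $(1,3)$ and $(2,4)$, equation \eqref{covprime} gives respectively
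\[
\av{(S_1+S_2)(S_6+S_7)}'=-1,\qquad\av{(S_3+S_4)(S_6+S_7)}'=\av{(S_1+S_2)(S_4+S_5)}'=-\tfrac73.
\]
Multiplying by $-A\kappa_6=-\frac37A$ gives \eqref{six}.

By \eqref{B}, the second claim says that \eqref{loop} equals $\frac{41}{28}$ for $F=t_1t_2t_3t_4-t_1t_2t_3t_5$. Here $\sech(\partial/2)F=F-\frac18\partial^2F$. The sum of $x(6-x)$ over the distances $x$ between two indices is $40$ for the first monomial and $43$ for the second. By Lemma~\ref{lem:loop}, the term $-\frac18\partial^2F$ contributes $-\frac14\cdot\frac37(40-43)=\frac9{28}$.

In the term $F$, each monomial is non-zero for two values of $l$, and these contribute equally, by reversal of the cells. With $\av{\,\cdot\,}=\av{\,\cdot\,}_{6,-3}$, the contribution is
\[
2\av{S_1S_2S_3(S_4-S_5)}=\tfrac23\av{S_1S_2S_3^2}=\tfrac13\av{S_2^2S_3^2}=\tfrac16\av{S_3^4-S_3^2}.
\]
The first equality symmetrizes the last three cells, and the second the first two. The third averages over the first three cells with fixed sum, using \eqref{covar}. By \eqref{moments}, the first four factorial moments of $\nu_0+\nu_1+\nu_2$ are $-\frac32,\frac{24}7,-\frac{75}7,\frac{300}7$. Hence $\av{S_3^2}=-\frac97$ and $\av{S_3^4}=\frac{39}7$. The total is $\frac87+\frac9{28}=\frac{41}{28}$.
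\end{proof}

\subsection{A family of projections}

\begin{prop}\label{prop:index}
Let $n=6$, let $G$ be arbitrary, and assume that $dh_{g_0}\wedge dh_{g_1}\wedge dh_{g_2}\wedge dh_{g_3}\ne0$ for some $g_0,\dots,g_3\in G$. Then there is a smooth connected family of projections $e\in M_6(\A)$ on which $\langle\tau,e\rangle$ is not constant. In particular, the Ansatz takes non-integer values and does not compute the index.
\end{prop}
\begin{proof}
Take indices in $\Z/6$, put $g_4=g_5=1$, and let $a_k=U_{g_{k-1}}f_kU_{g_k}^{-1}$ with $f_2=f_3=f_4=1$. For small $z_k\in\mathbb C$, let $X\in M_6(\A)$ be the self-adjoint matrix whose only non-zero entries are $X_{k-1,k}=z_ka_k$ and their adjoints. It anticommutes with the diagonal matrix $\varepsilon$ given by $\varepsilon_{k-1,k-1}=(-1)^k$. Moreover $X=uX'u^*$, with $u=\mathrm{diag}(U_{g_k})$ and $X'\in M_6(\cinf)$. Therefore
\[
e:=\tfrac12+X+\tfrac12\varepsilon\sqrt{1-4X^2}=\tfrac12(1+\varepsilon)+X-\varepsilon X^2+O(X^4)
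\]
is a projection in $M_6(\A)$, and \eqref{pair} involves only monomials with $g=1$.

Only four non-zero forms $\theta_s$ occur, so terms of order at least five vanish. Terms of order at most three are cocycles and contribute a constant. The same holds in weight $N\leq4$, by Proposition~\ref{prop:three}. There remain the parts of order four of $\tau_6^4$ and $\tau_6^6$.

We compute the coefficient of $z_0z_1\cdots z_5$ in the Taylor expansion of $\langle\tau,e\rangle$. It comes from the paths which go once around the hexagon $\Z/6$. Put
\[
I=\int_\M f_0\,df_1\wedge df_5\wedge\theta_0\wedge\theta_1\wedge\theta_2\wedge\theta_3.
\]
The functions $f_0,f_1,f_5$ can be chosen so that $I\ne0$.

In $-120\,\tau^6(e-\frac12,e,\dots,e)$, each of the last six arguments takes one edge and the first one is $\varepsilon/2$. This gives $-60\,B\tau^6(a_0,\dots,a_5)$. The only word of length five and weight six which survives on these monomials is $w\delta\delta\delta d$, with value $I$. By Lemma~\ref{lem:six} the contribution is $60\cdot\frac{41}{28}AI$.

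In $12\,\tau^4(e-\frac12,e,\dots,e)$, the hexagon is cut into five arcs. Let $\varphi_0=\theta_5-\theta_0$. Under the integral one has $\sum\varphi_k=0$ and $p_0+p_1+p_5=0$, while $\varphi_5=0$. So \eqref{six} vanishes unless the edges $0,\dots,4$ lie in different arcs, and the edges $0,1,5$ do too. The arcs are therefore $a_0,a_1,a_2,a_3,a_4a_5$, the last one coming from $-\varepsilon X^2$ with the sign $-$.

Any of these five arcs can be the first argument. The product of the four remaining $\varphi$'s is always $\theta_0\theta_1\theta_2\theta_3$, and $p_5p_0=p_0p_1=p_1p_5$. The five choices give, in units of $AI/28$,
\[
41,\qquad25,\qquad12-28+25,\qquad25-28+12,\qquad25,
\]
whose sum is $109$. The required coefficient is thus
\[
\frac{60\cdot41-12\cdot109}{28}\,AI=\frac{288}7\,AI\ne0.
\]
So $\langle\tau,e\rangle$ is a non-constant continuous function of $z$, whereas the index is an integer.
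\end{proof}

\begin{rem}
\textup{The projection $e'=u^*eu$ lies in $M_6(\cinf)$, where $\rho$ is trivial. On $e'$ the Ansatz is the usual residue cocycle and gives the correct index. Proposition~\ref{prop:index} thus says that the Ansatz is not invariant under the gauge transformation $e'\mapsto ue'u^*$.}
\end{rem}

\appendix
\section{Averages over compositions}

The formulas of this Appendix are classical. They are the moments of the Bose--Einstein distribution, or P\'olya urn.

For $T\in\N$, let $\av P_{K,T}$ be the mean of a polynomial $P$ over the $\binom{T+K-1}{K-1}$ elements $\nu\in\N^K$ of sum $T$. It is invariant under permutations of the cells. The multinomial theorem and Dirichlet's integral over the simplex $\{u_s\ge0,\ \sum u_s=1\}$ give
\begin{equation}\label{dirichlet}
\av{\prod\nolimits_sy_s^{\nu_s}}_{K,T}=(K-1)!\int\Big(\sum\nolimits_su_sy_s\Big)^Tdu.
\end{equation}
With $x^{\underline k}$ the falling factorial, differentiating at $y=1$ gives
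\begin{equation}\label{moments}
\av{\prod\nolimits_s\nu_s^{\underline{k_s}}}_{K,T}=T^{\underline{|k|}}\;\frac{(K-1)!\,\prod_sk_s!}{(K-1+|k|)!}.
\end{equation}
So $\av P_{K,T}$ is a polynomial in $T$, which defines it for all $T$. Any identity between such averages that is rational in $T$ and holds for large integers holds in general. This justifies the splitting, merging and partial averaging of cells used in the text.

For $S_a=\sum_{s<a}(2\nu_s+1)$, whose last value is $S_K=2T+K$, equation \eqref{moments} yields
\begin{equation}\label{covar}
\av{S_a}=\frac aK\,S_K,\qquad\av{S_aS_b}-\av{S_a}\av{S_b}=\frac{S_K^2-K^2}{K^2(K+1)}\,a(K-b)\quad(a\le b).
\end{equation}

Finally, the identity
\[
\sum_{|\nu|=T}\prod_s\binom{\nu_s+k_s}{k_s}=\binom{T+K-1+|k|}{K-1+|k|}
\]
shows that \eqref{moments} remains true when $\nu_s$ is replaced by $-1-\nu_s$ on the left and $T$ by $-K-T$ on the right. This is Ehrhart reciprocity for the simplex. The substitution changes the sign of each $S_a$ and fixes $T=-K/2$, so that
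\begin{equation}\label{recip}
\av{P(-S_1,\dots,-S_K)}_{K,-K/2}=\av{P(S_1,\dots,S_K)}_{K,-K/2}.
\end{equation}

\end{document}
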